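\documentclass[10pt,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{A necessary and sufficient condition for the central limit theorem in high temperature Ising models}
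\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We show that a one-dimensional projection of a high temperature Ising model is asymptotically normal if and only if its covariances with the individual spins tend to zero uniformly. The criterion involves only the two-point function at the given external field. It comes with a polynomial error bound in 2-Wasserstein distance, and it holds throughout the spectral regime studied by Fang, Xie and Zhao. When correlations are summable, we obtain the optimal rate $n^{-1/2}$ in both the 2-Wasserstein and Kolmogorov distances. This covers finite-range models, the Dobrushin regime with couplings of either sign, and all ferromagnets with bounded susceptibility. A related argument gives the central limit theorem for the Sherrington--Kirkpatrick model at every $\beta<1$. Heterogeneous external fields are allowed throughout.

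\section{Introduction and main result}

Consider $n$ spins $X=(X_1,\dots,X_n)^\top$ with the Ising distribution
\begin{equation}\label{eq:model}
P(X=x)\propto\exp\Big(\frac12x^\top Ax+h^\top x\Big),\qquad x\in\{-1,1\}^n,
\end{equation}
where the interaction matrix $A$ is symmetric and the external field $h\in\R^n$ is arbitrary. The diagonal of $A$ plays no role in \eqref{eq:model}, so it can be shifted to make $A\succeq0$. For a unit vector $\theta\in\R^n$, put
\[
W_n=\theta^\top X,\qquad \mu_n=\E W_n,\qquad \sigma_n^2=\Var(W_n).
\]
We ask when $W_n$ satisfies the central limit theorem (CLT). Errors are measured in the 2-Wasserstein distance $\cW_2$ and in the Kolmogorov distance $\dK$, the supremum distance between distribution functions.

Eldan, Koehler and Zeitouni \cite{EKZ} established a Poincar\'e inequality for \eqref{eq:model} when $0\preceq A\prec I$. In this regime, Fang, Xie and Zhao \cite[Theorem 1.1]{FXZ} used a martingale embedding to prove
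\begin{equation}\label{eq:FXZ}
\cW_2\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\le14\bigg\{\frac1{1-\|A\|_\op}\sup_{h\in\R^n}\sum_k\Big[\sum_{i,j,l}\theta_j\theta_lB^{(h)}_{ij}B^{(h)}_{ilk}\Big]^2\bigg\}^{1/14}
\end{equation}
whenever the right-hand side is small. Here $B^{(h)}_{ij}$ and $B^{(h)}_{ilk}$ are the centered two-point and three-point functions at field $h$. For the total magnetization of a short-range model, \eqref{eq:FXZ} gives the rate $n^{-1/14}$. Its authors point out that the supremum makes the bound blind to the actual field.

Other results require more structure. (a) For ferromagnets on $\mathbb Z^d$, the CLT goes back to Newman \cite{New}. The optimal Kolmogorov rate $n^{-1/2}$ in the whole subcritical regime was recently obtained by Garoni and Perez \cite{GP} for nearest-neighbor interactions, and by Liu, Shao, Xie and Xu \cite{LSXX} for summable interactions, where the 1-Wasserstein distance is also treated. Neither paper has an external field in the bulk. (b) K\"unsch \cite{Kun} treated lattice models under the Dobrushin condition. (c) Lee, Deb and Mukherjee \cite{LDM} allow general fields in a mean-field regime, with $\theta$ close to an eigenvector of $A$. All of these give sufficient conditions for the CLT.

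In this paper we find a condition that is both necessary and sufficient. Let $B^{(s,y)}$ be the covariance matrix of \eqref{eq:model} with interaction $sA$ and field $y$. Our high temperature assumption is
\begin{equation}\label{eq:C2}
A\succeq0,\qquad\|A\|_\op\le a,\qquad\|B^{(s,y)}\|_\op\le K\quad\text{for all }s\in[0,1],\ y\in\R^n.
\end{equation}
Conditions of this kind are familiar from the study of mixing times \cite{BD,CE}. \emph{If $0\preceq A\prec I$, then \eqref{eq:C2} holds with $a=\|A\|_\op$ and $K=1/(1-a)$.} This follows from \cite{EKZ}, and a short proof is included in Section~\ref{sec:cor}.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:C2}, and let
\[
\rho_n:=\max_{1\le i\le n}|\Cov(X_i,W_n)|,
\]
computed at the given field $h$.

\emph{(a)} There are constants $C,\gamma>0$, depending only on $a$ and $K$, such that
\begin{equation}\label{eq:main}
\cW_2\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\le C\rho_n^\gamma,\qquad
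\dK\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\le C\rho_n^\gamma/\sigma_n^2 .
\end{equation}

\emph{(b)} For any sequence $(A_n,h_n,\theta_n)$ satisfying \eqref{eq:C2} with fixed $a$ and $K$,
\[
\cW_2\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\to0\quad\text{if and only if}\quad\rho_n\to0 .
\]
\end{theorem}

For independent spins, $\rho_n=\max_i|\theta_i|\Var(X_i)$, so Theorem~\ref{thm:1} extends the Lindeberg--Feller theorem for spins to interacting systems. Compared with \eqref{eq:FXZ}, the bound contains no three-point function and no supremum over fields. By part (b), it tends to zero whenever \eqref{eq:FXZ} does, as long as $\|A\|_\op$ stays away from $1$. The reverse implication fails.

\begin{remark}[The field matters]\label{rem:star}
Let $n$ be odd. Let $z_1=0$, and let half of $z_2,\dots,z_n$ equal $(n-1)^{-1/2}$ and the other half equal $-(n-1)^{-1/2}$. Take $A=\frac14(I+e_1z^\top+ze_1^\top)$, so that $0\preceq A\preceq\frac12I$, and $\theta_i=n^{-1/2}$. Put $h_j=0$ if $z_j>0$ and $h_j=\eta$ if $z_j<0$, and choose $h_1$ so that $\E X_1=0$. Given $X_1$, the other spins are independent with means $\tanh(h_j+z_jX_1/4)$. Hence
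\[
\Cov(X_1,W_n)\to\tfrac18\tanh^2\eta,\qquad\max_{j\ge2}|\Cov(X_j,W_n)|=O(n^{-1/2}).
\]
So the CLT holds for $\eta=0$ and fails for $\eta\ne0$. No field-independent bound, such as \eqref{eq:FXZ}, can detect the first case. The second case shows that $\|\theta\|_\infty\to0$ is not sufficient.
\end{remark}

The exponent $\gamma$ produced by our proof is small, and we do not claim that it is sharp. We do obtain the sharp rate when the operator norm in \eqref{eq:C2} is replaced by the maximal absolute row sum $\|\cdot\|_{\infty\to\infty}$:
\begin{equation}\label{eq:Cinf}
A\succeq0,\qquad\|A\|_{\infty\to\infty}\le a,\qquad\|B^{(s,y)}\|_{\infty\to\infty}\le K\quad\text{for all }s\in[0,1],\ y\in\R^n.
\end{equation}
Since the matrices are symmetric, \eqref{eq:Cinf} implies \eqref{eq:C2}.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:Cinf}. There is a constant $C$, depending only on $a$ and $K$, such that for all $h$ and $\theta$,
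\begin{equation}\label{eq:sharp}
\cW_2\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\le C\|\theta\|_\infty,\qquad
\dK\big(\cL(W_n),N(\mu_n,\sigma_n^2)\big)\le C\|\theta\|_\infty/\sigma_n .
\end{equation}
\end{theorem}

\begin{remark}[Variance and optimality]\label{rem:var}
Consider the total magnetization, $\theta_i=n^{-1/2}$. We show in Section~\ref{sec:cor} that $0\preceq A\preceq aI$ alone implies
\begin{equation}\label{eq:varlow}
\sigma_n^2\ge\exp\big\{-2\big(\|h\|_1/n+a+\sqrt a\big)\big\}.
\end{equation}
Thus both bounds in \eqref{eq:sharp} are $O(n^{-1/2})$ if $\|h\|_1=O(n)$. This order cannot be improved, because $W_n$ takes values in a lattice of span $2/\sqrt n$.
\end{remark}

We now revisit the three examples of \cite{FXZ}.

\subsection{Application 1: Finite-range interactions}

Let the spins be indexed by a finite subset of $\mathbb Z^d$, and suppose that $A_{ij}=0$ whenever $\|i-j\|_\infty>r$.

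\begin{corollary}\label{cor:1}
If $0\preceq A\preceq aI$ with $a<1$, then \eqref{eq:sharp} holds for all $h$ and $\theta$, with $C$ depending only on $a$, $d$ and $r$.
\end{corollary}

This improves the rate in the first example of \cite{FXZ} from $n^{-1/14}$ to $n^{-1/2}$.

\subsection{Application 2: The Dobrushin regime and subcritical ferromagnets}

No spatial structure is assumed here. Write $\E_0$ for the expectation at zero field, and set
\[
\alpha=\max_i\sum_{j\ne i}|A_{ij}|,\qquad\chi=\max_i\sum_j\E_0[X_iX_j].
\]

\begin{corollary}\label{cor:2}
The bounds \eqref{eq:sharp} hold for all $h$ and $\theta$ in each of the following cases.

\emph{(a)} $\alpha<1$, with couplings of arbitrary signs. Then $C$ depends only on $\alpha$.

\emph{(b)} $A_{ij}\ge0$ for $i\ne j$. Then $C$ depends only on upper bounds for $\alpha$ and $\chi$.
\end{corollary}

Part (a) removes the ferromagnetic assumption from the second example of \cite{FXZ} and supplies the optimal rate. Part (b) applies to every summable translation-invariant ferromagnet on $\mathbb Z^d$ with finite susceptibility, in any finite volume. For the total magnetization under free or fixed boundary conditions, it contains the $n^{-1/2}$ upper bounds of \cite{GP,LSXX}. It extends them to external fields of mixed signs and to the distance $\cW_2$.

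\subsection{Application 3: The SK model}

In the Sherrington--Kirkpatrick (SK) model, the interaction matrix is a symmetric matrix $J$ with zero diagonal and independent $N(0,\beta^2/n)$ entries above the diagonal. The vectors $h$ and $\theta$ are deterministic. The quantities $\mu_n$, $\sigma_n^2$ and $\cL(W_n\mid J)$ are computed given $J$.

Small $\beta$ is treated in \cite{FXZ}; see also \cite{CC} for constant fields. Spectral gap estimates are now available up to about $\beta=1/2$ \cite{Wan,GSZ,BLO}, and a CLT for the overlap is known at constant field throughout the de Almeida--Thouless region \cite{KN}. Averaging over the disorder lets us dispense with \eqref{eq:C2} and reach every $\beta<1$.

\begin{theorem}\label{thm:3}
Fix $0<\beta<1$.

\emph{(a)} For arbitrary fields $h_n$, if $\|\theta_n\|_\infty\to0$, then $\cW_2\big(\cL(W_n\mid J),N(\mu_n,\sigma_n^2)\big)\to0$ in probability.

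\emph{(b)} Let $\theta_i=n^{-1/2}$ and $\|h\|_1\le c_hn$. Let $0<\kappa\le1/2$ satisfy $\kappa<(1-\beta^2)/(4\beta^2)$. Then $P(\sigma_n^2<c)\le Ce^{-cn}$ and
\[
\E\,\dK\big(\cL(W_n\mid J),N(\mu_n,\sigma_n^2)\big)\le Cn^{-\kappa},
\]
where $c,C>0$ depend only on $\beta$, $\kappa$ and $c_h$. In particular, the optimal rate $n^{-1/2}$ holds for $\beta<1/\sqrt3$.
\end{theorem}

\subsection{Further remarks}

\begin{remark}[Non-normal limits]
The proof of Theorem~\ref{thm:1}(b) describes all subsequential limits of $W_n-\mu_n$. Each is the law of $\sum_iu_i(\xi_i-\E\xi_i)+G$. Here $u\in\ell^2$, the sequence $(\xi_i)$ is a limit of suitably relabeled spins, and $G$ is an independent centered normal variable, possibly degenerate.
\end{remark}

\begin{remark}[Beyond quadratic interactions]
The bound \eqref{eq:FXZ} extends to general measures on the cube satisfying a Poincar\'e inequality, but Theorem~\ref{thm:1} does not. Take $P(X=x)\propto\exp\phi(n^{-1/2}\sum_ix_i)$ with $\phi$ bounded, continuous and nonconstant. The Poincar\'e inequality holds, and $\rho_n=O(n^{-1/2})$ for the total magnetization. Yet the limit law is not normal.
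\end{remark}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:main}

We use Eldan's stochastic localization \cite{Eld}, in the form that gradually removes the interaction \cite{EKZ,CE,BD}. Instead of embedding $W_n$ in a martingale, we differentiate the localization in its initial field and obtain an approximate Stein kernel. Stein kernels built from such a derivative appear in the work of Mikulincer and Shenfeld \cite{MS} on the Brownian transport map. The main new ingredient is Lemma~\ref{lem:key}, which bounds the three-point function by the two-point function at the same field.

\textbf{Proof outline.} Step 1 sets up the localization and its derivative. Step 2 compares the three-point and two-point functions in $\ell^2$. Step 3 extends the comparison to $\ell^p$ for some $p>2$, which is what makes it sensitive to $\rho_n$. Step 4 applies Stein's method, and Step 5 deduces part (a). Step 6 proves that $\rho_n\to0$ is necessary.

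Throughout, $C$ depends only on $a$ and $K$, and $\Lambda=e^{aK}$. We drop the index $n$, and write $\tilde X=X-\E X$ and $\tilde W=W-\E W$. The Euclidean norm is $|\cdot|$, the $\ell^p$ norm is $\|\cdot\|_p$, and the Schatten norm (the $\ell^p$ norm of the singular values) is $\|\cdot\|_{S_p}$. In Steps 1--4, $\theta$ need not be a unit vector.

\medskip
\textbf{Step 1: Localization and its derivative.}
Let $\nu_{t,y}$ be the model with interaction $(1-t)A$ and field $y$, and let $\psi(t,y)$ be its log-partition function. With derivatives taken in $y$, set
\[
m=\nabla\psi,\qquad B=\nabla^2\psi,\qquad T[u]=\textstyle\sum_ku_k\,\partial B/\partial y_k .
\]
Thus $T[u]u'=T[u']u$. Let $Z$ be a standard Brownian motion in $\R^n$ with filtration $\cF_t$, write $\E_t=\E[\,\cdot\mid\cF_t]$, and solve
\begin{equation}\label{eq:sde}
dy_t=Am(t,y_t)\,dt+A^{1/2}dZ_t,\qquad y_0=h.
\end{equation}
We write $m_t,B_t,T_t$ for the values at $(t,y_t)$. The space-time generator of \eqref{eq:sde} is $\cG=\partial_t+\frac12\tr(A\nabla^2)+(Am)^\top\nabla$.

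For a function $f$ on the cube, let $F(t,y)=\int f\,d\nu_{t,y}$. Both $e^\psi$ and $Fe^\psi$ are annihilated by $\partial_t+\frac12\tr(A\nabla^2)$, so $\cG F=0$. In particular $\cG m=0$. Differentiating in $y$ gives
\begin{equation}\label{eq:pde}
\cG\nabla F=-BA\nabla F,\qquad\cG B=-BAB,\qquad\cG(T[u])=-T[ABu]-T[u]AB-BA\,T[u].
\end{equation}
Define matrices $M_{s,t}$ by $\partial_tM_{s,t}=AB_tM_{s,t}$ and $M_{s,s}=I$. By \eqref{eq:pde} and It\^o's formula, the bounded processes
\[
F(t,y_t),\qquad M_{s,t}^\top\nabla F(t,y_t),\qquad B_tM_{s,t},\qquad M_{s,t}^\top T_t[M_{s,t}u]M_{s,t}
\]
are martingales in $t\in[s,1]$. The identities in this step use only $A\succeq0$. Under \eqref{eq:C2} we also have $\|M_{s,t}\|_\op\le\Lambda$.

The measure $\nu_{1,y_1}$ is a product measure with mean $\bar m=\tanh(y_1)$, taken coordinatewise. Its covariance is $D=\diag(D_i)$, where $D_i=1-\bar m_i^2$. Put $\bar D=\E D$. The martingale property and \eqref{eq:pde} give
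\begin{equation}\label{eq:Brep}
B_t=\E_t[M_{t,1}^\top D],\qquad B_0=\bar D+\int_0^1\E[B_tAB_t]\,dt .
\end{equation}
Next define
\[
v_t=B_tM_{0,t}\theta,\qquad\Gamma_t=T_t[M_{0,t}\theta],\qquad w=M_{0,1}\theta .
\]
Then $v_0=B_0\theta=\Cov(X,W)$ and $v_1=Dw$. Moreover, for $s\le t$,
\begin{equation}\label{eq:flow}
dv_t=\Gamma_tA^{1/2}dZ_t,\qquad\Gamma_s=\E_s[M_{s,t}^\top\Gamma_tM_{s,t}],\qquad\Gamma_1=\diag(-2\bar m_iD_iw_i).
\end{equation}

Given $\cF_1$, sample $X$ from $\nu_{1,y_1}$. Since $F(t,y_t)$ is a martingale, $X$ has the law \eqref{eq:model}. We have $\E[\tilde Wf(X)]=\theta^\top\nabla F(0,h)=\E[w^\top\nabla F(1,y_1)]$, that is,
\begin{equation}\label{eq:stein}
\E[\tilde Wf(X)]=\E\Big[f(X)\sum_iw_i(X_i-\bar m_i)\Big].
\end{equation}
Let $\delta_if(x)$ be half the difference between the values of $f$ at $x_i=1$ and at $x_i=-1$, the other coordinates being fixed. Conditional independence gives
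\begin{equation}\label{eq:ibp}
\E_1[(X_i-\bar m_i)f(X)]=D_i\,\E_1[\delta_if(X)].
\end{equation}

\medskip
\textbf{Step 2: The comparison in $\ell^2$.}
Large fields make $B$ nearly singular, so some care is needed to bound $T[\theta]$ by $B\theta$ rather than by $\theta$. We use the following fact. If $0\preceq P\preceq I$ and $S\succeq0$, then
\begin{equation}\label{eq:wood}
\|(I+SP)^{-1}\|_\op=\|(I+PS)^{-1}\|_\op\le1+\|S\|_\op,
\end{equation}
because $(I+PS)^{-1}=I-P^{1/2}(I+P^{1/2}SP^{1/2})^{-1}P^{1/2}S$.

\begin{lemma}\label{lem:l2}
We have $B_0=\bar D+\bar DS\bar D$ for a matrix $S$ with $0\preceq S\preceq CI$. Moreover, there is $L=L(a,K)\ge2$ such that for all $t$, $y$ and $\theta$,
\[
\|T(t,y)[\theta]\|_{S_2}\le L\,|B(t,y)\theta| .
\]
\end{lemma}

\begin{proof}
Since $dm_t=B_tA^{1/2}dZ_t$, equation \eqref{eq:sde} yields
\[
y_1-\E y_1=\int_0^1\big(I+(1-t)AB_t\big)A^{1/2}dZ_t .
\]
The integrand has operator norm at most $C$, so each coordinate of $y_1-\E y_1$ is sub-Gaussian with constant $C$. The function $\log\sech^2$ is $2$-Lipschitz. Comparing $D_i$ with $\sech^2(\E y_{1,i})$ therefore gives $\E D_i^2\le C(\E D_i)^2$. By \eqref{eq:Brep},
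\begin{equation}\label{eq:Bt}
\E|B_t\theta|^2\le\Lambda^2\,\E|D\theta|^2\le C|\bar D\theta|^2 .
\end{equation}
The second identity in \eqref{eq:Brep} now shows that $0\le\theta^\top(B_0-\bar D)\theta\le C|\bar D\theta|^2$ for all $\theta$. This is the first claim. It implies $B_0\theta=(I+\bar DS)\bar D\theta$, so $|\bar D\theta|\le C|B_0\theta|$ by \eqref{eq:wood}.

The equation for $M_{0,t}$ gives $v_t=B_t\theta+B_tA\int_0^tv_s\,ds$. By \eqref{eq:Bt} and Gronwall's inequality, $(\E|v_1|^2)^{1/2}\le C|B_0\theta|$. Hence, by \eqref{eq:flow},
\[
\|T_0[\theta]\|_{S_2}\le2\Lambda^2\,\E|v_1|\le C|B_0\theta| .
\]
This proves the second claim at $(0,h)$. It holds at every $(t,y)$ because $(1-t)A$ also satisfies \eqref{eq:C2}.
\end{proof}

\medskip
\textbf{Step 3: The comparison in $\ell^p$.}
Let $p\ge2$, and let $d\xi_t=G_t\,dZ_t$ be a $\mathbb C^k$-valued martingale whose integrand has rows $G_{t,i}$. We use the standard inequality (cf.\ \cite{Zak})
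\begin{equation}\label{eq:ito}
(\E\|\xi_t\|_p^p)^{2/p}\le(\E\|\xi_s\|_p^p)^{2/p}+(p-1)\int_s^t\Big(\E\sum_i|G_{r,i}|^p\Big)^{2/p}dr .
\end{equation}
Indeed, by It\^o's formula and H\"older's inequality, $q(r)=\E\|\xi_r\|_p^p$ satisfies $q'\le\frac{p(p-1)}2q^{1-2/p}(\E\sum_i|G_{r,i}|^p)^{2/p}$. Note also that $\sum_i|G_{r,i}|^p\le\|G_r\|_{S_p}^p$. This follows from Jensen's inequality, as the numbers $|G_{r,i}|^2$ form the diagonal of $G_rG_r^*$.

\begin{lemma}\label{lem:key}
There is $p=p(a,K)\in(2,4]$ such that for all $t$, $y$ and $\theta$,
\[
\|T(t,y)[\theta]\|_{S_p}\le2L\,\|B(t,y)\theta\|_p .
\]
Moreover, $(\E\|v_1\|_p^p)^{1/p}\le C\|v_0\|_p$.
\end{lemma}

The proof runs backward from $t=1$. Each short time step costs a constant factor. We remove that factor by interpolating with Lemma~\ref{lem:l2}, at the price of lowering $p$. This gain of integrability is in the spirit of Meyers' estimate \cite{Mey}.

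\begin{proof}
Extend everything linearly to $\theta\in\mathbb C^n$. Let $N_p(t)$ be the supremum over $y$ of the norm of the linear map $B(t,y)\theta\mapsto T(t,y)[\theta]$ from $\ell^p$ to $S_p$. The map is well defined because $B(t,y)\succ0$. Lemma~\ref{lem:l2} gives $N_2(t)\le L$, and the product structure at $t=1$ gives $N_4(1)\le2$.

The spaces $\ell^p$ and $S_p$ form complex interpolation scales with equality of norms \cite[Section 2]{PX}. Hence, for $0\le\lambda\le1$,
\begin{equation}\label{eq:RT}
N_q(t)\le L^{1-\lambda}N_p(t)^\lambda\qquad\text{if}\quad\tfrac12-\tfrac1q=\lambda\big(\tfrac12-\tfrac1p\big).
\end{equation}

Fix a positive integer $\ell\ge16a\Lambda^4L^2$. Suppose that $2<p\le4$ and $N_p(t)\le2L$, and let $0\le t-s\le1/\ell$. Start \eqref{eq:sde} at time $s$ from an arbitrary $y$. Define $v_r$ and $\Gamma_r$ using $M_{s,r}$ in place of $M_{0,r}$, and put $V=(\E\|v_t\|_p^p)^{1/p}<\infty$. By \eqref{eq:flow} and Jensen's inequality, for $s\le r\le t$,
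\[
(\E\|\Gamma_r\|_{S_p}^p)^{1/p}\le\Lambda^2(\E\|\Gamma_t\|_{S_p}^p)^{1/p}\le2L\Lambda^2V .
\]
Then \eqref{eq:ito} gives $V^2\le\|v_s\|_p^2+12aL^2\Lambda^4V^2/\ell\le\|v_s\|_p^2+\frac34V^2$. Taking $r=s$ in the last display, we conclude that
\begin{equation}\label{eq:short}
V\le2\|v_s\|_p,\qquad N_p(s)\le4\Lambda^2L .
\end{equation}
Choose $\lambda\in(0,1)$ with $(4\Lambda^2)^\lambda=2$. Then \eqref{eq:RT} gives $N_q(s)\le2L$ for all $s\in[t-1/\ell,t]$.

Start from $t=1$ and $p=4$, and repeat this argument $\ell$ times. By \eqref{eq:RT}, the bound $2L$ is preserved whenever the exponent is lowered toward $2$. So $N_p(t)\le2L$ for all $t\in[0,1]$, where $\frac12-\frac1p=\lambda^\ell/4$. Finally, the first inequality in \eqref{eq:short} and the Markov property give $(\E\|v_1\|_p^p)^{1/p}\le2^\ell\|v_0\|_p$.
\end{proof}

\medskip
\textbf{Step 4: Stein's method.}
For a deterministic $u\in\R^n$, define
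\[
R(u)^2=\sup_{0\le t\le1}\E\sum_iD_iw_i^2\,(M_{t,1}u)_i^2 .
\]
By \eqref{eq:flow}, $|\Gamma_tu|\le2\Lambda\,\E_t\big(\sum_iD_i^2w_i^2(M_{t,1}u)_i^2\big)^{1/2}$. Therefore
\begin{equation}\label{eq:vartau}
\Var(u^\top v_1)=\int_0^1\E|A^{1/2}\Gamma_tu|^2dt\le4a\Lambda^2R(u)^2 .
\end{equation}

\begin{lemma}\label{lem:K}
We have $\dK\big(\cL(\tilde W),N(0,\sigma^2)\big)\le CR(\theta)/\sigma^2$.
\end{lemma}

\begin{proof}
The monotonicity device below is adapted from Shao and Zhang \cite{SZ}. Both sides are invariant under scaling of $\theta$, so assume $\sigma=1$. Let $f$ be the bounded solution of
\[
f'(x)-xf(x)=1_{\{x\le z\}}-\Phi(z),
\]
where $\Phi$ is the standard normal distribution function. By \cite[Lemma 2.3]{CGS}, $|f'|\le1$, $|xf(x)|\le1$, and $xf(x)$ is increasing. Hence $g(x)=xf(x)-1_{\{x\le z\}}$ is increasing, $|g|\le2$, and $|f'(x)-f'(x')|\le|g(x)-g(x')|$.

Regard $f(\tilde W)$ and $g(\tilde W)$ as functions on the cube. The quantity $\delta_i[f(\tilde W)]$ equals $\theta_i$ times the average of $f'$ over an interval of length $2|\theta_i|$ with endpoint $\tilde W$. Thus
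\[
\big|\delta_i[f(\tilde W)]-\theta_if'(\tilde W)\big|\le2\theta_i\,\delta_i[g(\tilde W)].
\]
Let $\tau=\theta^\top v_1=\sum_iD_iw_i\theta_i$, so that $\E\tau=1$. By \eqref{eq:stein} and two applications of \eqref{eq:ibp},
\begin{align*}
\big|\E[\tilde Wf(\tilde W)]-\E[\tau f'(\tilde W)]\big|
&\le2\,\E\sum_iD_i|w_i|\theta_i\,\delta_i[g(\tilde W)]
=2\,\E\Big[g(\tilde W)\sum_i|w_i|\theta_i(X_i-\bar m_i)\Big]\\
&\le4\Big(\E\sum_iD_iw_i^2\theta_i^2\Big)^{1/2}\le4R(\theta).
\end{align*}
Also $|\E[(1-\tau)f'(\tilde W)]|\le CR(\theta)$ by \eqref{eq:vartau}. Together these bound $|P(\tilde W\le z)-\Phi(z)|$.
\end{proof}

\medskip
\textbf{Step 5: Proof of part (a).}
Now let $|\theta|=1$, and take $p$ from Lemma~\ref{lem:key}. We have $|w|\le\Lambda$, $|M_{t,1}\theta|\le\Lambda$ and $|v_0|\le K$. Hence
\[
R(\theta)^2\le\Lambda^3\,\E\|v_1\|_\infty\le C\|v_0\|_p\le C\rho^{1-2/p}.
\]
Put $\gamma=(1-2/p)/12$. Lemma~\ref{lem:K} gives $\dK\le C\rho^{6\gamma}/\sigma^2$. Since $\rho\le K$, this implies the second bound in \eqref{eq:main}.

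From $\nabla^2\psi(0,\cdot)\preceq KI$ we get
\begin{equation}\label{eq:subg}
\log\E e^{u^\top\tilde X}\le K|u|^2/2,\qquad u\in\R^n .
\end{equation}
So the distribution functions $F_1$ of $\tilde W$ and $F_2$ of $N(0,\sigma^2)$ satisfy $|F_1-F_2|(x)\le\dK^{1/2}e^{-x^2/(4K)}$. The quantile coupling and the inequality $(x-x')^2\le2\big|x|x|-x'|x'|\big|$ give
\[
\cW_2^2\le4\int|x|\,|F_1-F_2|(x)\,dx\le C\dK^{1/2}.
\]
Trivially $\cW_2\le2\sigma$. Therefore $\cW_2=\cW_2^{1/3}\cW_2^{2/3}\le C\sigma^{1/3}\dK^{1/6}\le C\rho^\gamma$.

\medskip
\textbf{Step 6: Proof of part (b).}
Sufficiency follows from part (a). For necessity, we regress $W$ on its most influential spins and show that the residual acts as an independent normal variable.

Fix $n$. Let $Y_j=(u^{(j)})^\top\tilde X$ be the orthogonal projection of $\tilde W$ onto the span of $\tilde X_1,\dots,\tilde X_j$, with $Y_0=0$. Put
\[
\eps_j=\|B_0(\theta-u^{(j)})\|_\infty=\max_i|\Cov(X_i,\tilde W-Y_j)| .
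\]
Label the spins successively so that this maximum is attained at $i=j+1$. Since $\Var(X_{j+1})\le1$, we have $\E Y_{j+1}^2-\E Y_j^2\ge\eps_j^2$. Hence
\begin{equation}\label{eq:greedy}
\sum_j\eps_j^2\le K,\qquad\E Y_j^2\ge\eps_0^2=\rho^2\quad(j\ge1).
\end{equation}
Let $Q=\{1,\dots,j\}$. By Lemma~\ref{lem:l2}, the normal equations for $u^{(j)}$ read
\[
(I+S_{QQ}\bar D_{QQ})\,u^{(j)}_Q=(\theta+S\bar D\theta)_Q .
\]
So \eqref{eq:wood} gives $|u^{(j)}|\le C$, uniformly in $j$ and $n$.

Write $u=u^{(j)}$, $\theta'=\theta-u$ and $\eta=\|B_0\theta'\|_p$, so that $\eta\le C\eps_j^{1-2/p}$. For $x\in\R^n$, let $b(r)=B(0,h+rx)\theta'$. Lemma~\ref{lem:key} gives
\[
|b'(r)|=|T(0,h+rx)[\theta']x|\le2L|x|\,\|b(r)\|_p\le2L|x|\big(\eta+|b(r)-b(0)|\big).
\]
By Gronwall's inequality,
\begin{equation}\label{eq:stab}
|B(0,h+x)\theta'-B_0\theta'|\le\eta\,(e^{2L|x|}-1).
\end{equation}
For $s\in\R$, Taylor's formula applied to $\psi(0,\cdot)$ gives
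\[
\log\E e^{s\tilde W}-\log\E e^{sY_j}
=s\int_0^su^\top B(0,h+ru)\theta'\,dr+\int_0^s(s-r)\,\theta'^\top B(0,h+su+r\theta')\theta'\,dr .
\]
Orthogonality gives $u^\top B_0\theta'=0$ and $\theta'^\top B_0\theta'=\sigma^2-\E Y_j^2$. Hence, by \eqref{eq:stab},
\begin{equation}\label{eq:laplace}
\Big|\log\E e^{s\tilde W}-\log\E e^{sY_j}-\frac{s^2}2(\sigma^2-\E Y_j^2)\Big|\le C_s\,\eps_j^{1-2/p},
\end{equation}
where $C_s$ depends only on $s$, $a$ and $K$.

Now let $n\to\infty$. Every subsequence has a further subsequence along which:
\begin{itemize}
\item $(X_1,X_2,\dots)$ converges in law to some $\xi\in\{-1,1\}^{\mathbb N}$;
\item $\tilde W$ converges in law to some $W_\infty$;
\item $\sigma$, $\rho$, and each $\eps_j$ and $u^{(j)}$ converge.
\end{itemize}
We keep the same symbols for the limits, and put $\tilde\xi=\xi-\E\xi$ and $Y_j=(u^{(j)})^\top\tilde\xi$. By \eqref{eq:subg}, ordinary and exponential moments converge. So \eqref{eq:greedy} and \eqref{eq:laplace} hold in the limit, with $W_\infty$ in place of $\tilde W$. In particular, $\eps_j\to0$ as $j\to\infty$.

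The map $u\mapsto u^\top\tilde\xi$ extends to a bounded operator from $\ell^2$ to $L^2$, and the extension still satisfies \eqref{eq:subg}. Since $\E(Y_j-Y_i)^2=\E Y_j^2-\E Y_i^2$ for $j>i$, the sequence $Y_j$ converges in $L^2$ to some $Y$, with $\E Y^2\ge\rho^2$. Bounded operators are weakly continuous, so $Y=u^\top\tilde\xi$ for any weak limit point $u\in\ell^2$ of $(u^{(j)})$. Letting $j\to\infty$ in \eqref{eq:laplace} gives
\[
\log\E e^{sW_\infty}=\log\E e^{sY}+\frac{s^2}2(\sigma^2-\E Y^2).
\]

If the CLT holds, then $W_\infty\sim N(0,\sigma^2)$, and so $\log\E e^{sY}=s^2\E Y^2/2$. On the other hand, for every $k$,
\[
\log\E e^{sY}\le2|s|\sum_{i\le k}|u_i|+\frac{Ks^2}2\sum_{i>k}u_i^2 .
\]
Divide by $s^2$, let $s\to\infty$, and then let $k\to\infty$. This gives $\E Y^2=0$, so $\rho=0$. Since the initial subsequence was arbitrary, $\rho_n\to0$. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:sharp}

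Both inequalities are homogeneous in $\theta$, so we rescale to have $\sigma=1$. Put $\eps=\|\theta\|_\infty$.

\medskip
\textbf{Step 1: The Kolmogorov bound.}
Let $q(t)=\E[(M_{0,t}\theta)^\top v_t]$. Then $q(0)=1$, and $q'(t)=\E[v_t^\top Av_t]\le aKq(t)$ because $B_t^2\preceq KB_t$. Hence
\begin{equation}\label{eq:energy}
\E\sum_iD_iw_i^2=q(1)\le\Lambda .
\end{equation}
Under \eqref{eq:Cinf} we have $\|M_{t,1}\|_{\infty\to\infty}\le\Lambda$. Therefore
\begin{equation}\label{eq:Rinf}
R(u)^2\le\Lambda^3\|u\|_\infty^2 .
\end{equation}
Lemma~\ref{lem:K} now gives $\dK\le C\eps$.

\medskip
\textbf{Step 2: The Wasserstein bound.}
We follow the Hermite expansion method of Bonis \cite{Bon}. Since $\cW_2\le2$, we may assume $\eps\le1$. Let $G$ be an independent standard normal variable, and put $U_r=(\tilde W+rG)/\sqrt{1+r^2}$.

The inequality of Otto and Villani \cite[Lemma 2]{OV}, after a change of time, says that the $\cW_2$-speed of $r\mapsto\cL(U_r)$ is at most $\|\E[\partial_rU_r\mid U_r]\|_{L^2}$. Also $\|\tilde W-U_\eps\|_{L^2}\le2\eps$. Hence
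\begin{equation}\label{eq:OV}
\cW_2\big(\cL(\tilde W),N(0,1)\big)\le2\eps+\int_\eps^\infty\frac r{(1+r^2)^{3/2}}\,\big\|\E[\tilde W-G/r\mid U_r]\big\|_{L^2}\,dr .
\end{equation}

By \eqref{eq:stein} and \eqref{eq:ibp}, for bounded $\phi$,
\[
\E[\tilde W\phi(\tilde W+rG)]=\frac12\,\E\sum_iw_i(X_i-\bar m_i)\big\{\phi(\tilde W+rG)-\phi(\tilde W-2\theta_iX_i+rG)\big\}.
\]
Shifting $G$ by $b=-2\theta_iX_i/r$ amounts to inserting the density $e^{bG-b^2/2}=\sum_kb^kH_k(G)/k!$, where $H_k$ are the Hermite polynomials. It follows that
\[
\E[\tilde W\mid U_r]=\E\Big[\sum_{k\ge1}\frac{(-2)^{k-1}}{k!\,r^k}\,\Sigma_kH_k(G)\,\Big|\,U_r\Big],\qquad
\Sigma_k=\sum_iw_i\theta_i^k(X_i-\bar m_i)X_i^k .
\]

For even $k$, \eqref{eq:energy} gives $\E\Sigma_k^2\le\Lambda\eps^{2k}$. For odd $k$, let $\theta^k$ denote the coordinatewise power. Then
\[
\Sigma_k=(\theta^k)^\top v_1-\sum_iw_i\theta_i^k\bar m_i(X_i-\bar m_i).
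\]
So $\Var(\Sigma_k)\le C\eps^{2k}$ by \eqref{eq:vartau}, \eqref{eq:energy} and \eqref{eq:Rinf}. We have $\E\Sigma_1=1$. For odd $k\ge3$, the Cauchy--Schwarz inequality and $\bar D\preceq B_0$ give
\[
|\E\Sigma_k|\le\eps^{k-1}\Big(\E\sum_iD_iw_i^2\Big)^{1/2}(\theta^\top\bar D\theta)^{1/2}\le C\eps^{k-1}.
\]
By orthogonality of the Hermite polynomials, for $r\ge\eps$,
\[
\big\|\E[\tilde W-G/r\mid U_r]\big\|_{L^2}^2\le\frac{\Var(\Sigma_1)}{r^2}+\sum_{k\ge2}\frac{4^{k-1}\E\Sigma_k^2}{k!\,r^{2k}}\le C\Big(\frac{\eps^2}{r^2}+\frac{\eps^4}{r^6}\Big).
\]
The integral in \eqref{eq:OV} is thus at most $C\int_\eps^\infty(\eps+\eps^2/r^2)(1+r^2)^{-3/2}dr\le C\eps$. \qed

\section{Proofs of Corollaries~\ref{cor:1} and~\ref{cor:2}}\label{sec:cor}

\textbf{The spectral condition and Corollary~\ref{cor:1}.}
Suppose that $0\preceq A\preceq aI$ with $a<1$. By Step 1 of Section~\ref{sec:main},
\[
v_1=D\theta+\mathcal Kv_1,\qquad\text{where}\quad\mathcal K\xi=DA\int_0^1\E_t\xi\,dt .
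\]
The operator $\mathcal K$ has norm at most $a$ on square-integrable random vectors. Hence
\[
B_0\theta=\E v_1=\sum_{k\ge0}\E[\mathcal K^kD\theta],
\]
and $\|B_0\|_\op\le1/(1-a)$. The same argument applies to $sA$ and to any field. This proves \eqref{eq:C2} with $K=1/(1-a)$.

If $A$ has range $r$, then $\mathcal K^kDe_j$ is supported within distance $kr$ of $j$. Therefore
\[
|B^{(s,y)}_{ij}|\le a^{\|i-j\|_\infty/r}/(1-a),
\]
which is summable over $j\in\mathbb Z^d$. Also $\|A\|_{\infty\to\infty}\le(2r+1)^d$. So \eqref{eq:Cinf} holds, and Theorem~\ref{thm:2} applies. \qed

\medskip
\textbf{Corollary~\ref{cor:2}.}
Set every diagonal entry of $A$ equal to $\alpha$. Then $A\succeq0$ and $\|A\|_{\infty\to\infty}\le2\alpha$. It remains to bound the row sums of the covariance matrices.

(a) The bound is classical (cf.\ \cite{Kun}). We prove $\|B\|_{\infty\to\infty}\le1/(1-\alpha)$ for all fields by induction on $n$. The $i$th column of $B$ equals
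\[
\tfrac12\Var(X_i)\big(\E[X\mid X_i=1]-\E[X\mid X_i=-1]\big).
\]
Its $i$th entry is at most $1$. Its other entries form the vector $\frac12\Var(X_i)\int_{-1}^1B'(h'+sg)\,g\,ds$. Here $g=(A_{ji})_{j\ne i}$, and $B'$ and $h'$ are the covariance and the field of the model without spin $i$. The column therefore has $\ell^1$ norm at most $1+\alpha/(1-\alpha)=1/(1-\alpha)$. The same bound holds for $sA$.

(b) Ding, Song and Sun \cite[Corollary 1.3]{DSS} proved that in a ferromagnet with an arbitrary real field, $\Cov(X_i,X_j)$ is at most its value at zero field. As in \cite{BD}, we combine this with the FKG and Griffiths inequalities to get
\[
0\le B^{(s,y)}_{ij}\le B^{(s,0)}_{ij}\le B^{(1,0)}_{ij}.
\]
So \eqref{eq:Cinf} holds with $K=\chi$. \qed

\medskip
\textbf{The variance bound \eqref{eq:varlow}.}
Use \eqref{eq:sde}, the inequality $\sech^2x\ge e^{-2|x|}$, and Jensen's inequality. They give
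\begin{equation}\label{eq:Dlow}
\|y_1\|_1\le\|h\|_1+an+\sqrt{an}\,|Z_1|,\qquad\frac1n\sum_iD_i\ge e^{-2\|y_1\|_1/n}.
\end{equation}
By \eqref{eq:Brep}, $\sigma_n^2\ge n^{-1}\sum_i\E D_i$. A second use of Jensen's inequality gives \eqref{eq:varlow}. \qed

\section{Proof of Theorem~\ref{thm:3}}\label{sec:SK}

As in \cite{ABSY,FXZ}, we pin one spin at a time and use the randomness of its couplings. We replace the It\^o expansions of those papers by a Poincar\'e inequality in these couplings, and apply it to the characteristic function itself. The last step uses a differential equation for the characteristic function, as in Tikhomirov's method \cite{Tik}.

Fix $p\in(2,4]$ with $(p-1)\beta^2<1$. For part (b), take $p=2+4\kappa$. In this section, constants may depend on $\beta$, $p$ and $c_h$, and $L^q$ norms refer to the disorder.

\subsection{Preliminaries}

A \emph{pinning} $\omega\in\{-1,0,1\}^n$ fixes $X_i=\omega_i$ whenever $\omega_i\ne0$. The free spins, indexed by $I(\omega)$, form an Ising model with field $h+J\omega$. Let $\langle\cdot\rangle_\omega$ be its expectation, and let $\nabla$ be the gradient in this field. For $k\in I(\omega)$, the pinning $\omega^{k\pm}$ additionally sets $X_k=\pm1$. For a quantity $\Psi_\omega$, write
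\[
\Delta_k\Psi_\omega=\tfrac12(\Psi_{\omega^{k+}}-\Psi_{\omega^{k-}}).
\]

Suppose that $\Psi_\omega$ is a bounded smooth function, with bounded gradient, of the couplings among the free spins and the field on them. Then $\Psi_{\omega^{k\pm}}=\Psi(y\pm g)$, where $g=(J_{kl})_{l\in I(\omega)\setminus\{k\}}$ is independent of $y$ and of the remaining couplings. Thus $\Delta_k\Psi_\omega$ is odd in $g$ and has conditional mean zero.

Apply \eqref{eq:ito} to its Clark--Ocone representation in $g$, and use that $g$ and $-g$ have the same law. For $q\ge2$ and any constant $x$, we obtain
\begin{equation}\label{eq:cavity}
\|x+\Delta_k\Psi_\omega\|_{L^q}^2\le|x|^2+(q-1)\frac{\beta^2}n\big\||\nabla\Psi_{\omega^{k+}}|\big\|_{L^q}^2 .
\end{equation}

\begin{lemma}\label{lem:SK1}
Let $v_\omega=\nabla\langle W\rangle_\omega$ and $b_{\omega,k}=\Delta_k\langle W\rangle_\omega$. For every pinning $\omega$,
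\[
\big\||v_\omega|\big\|_{L^p}\le C,\qquad\sum_{k\in I(\omega)}\E|b_{\omega,k}|^p\le C\|\theta\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $V=\max_\omega\||v_\omega|\|_{L^p}^2$, which is finite. Apply \eqref{eq:cavity} with $x=\theta_k$ and $\Psi_\omega=\langle\sum_{i\in I(\omega)}\theta_iX_i\rangle_\omega$. This gives
\[
\|b_{\omega,k}\|_{L^p}^2\le\theta_k^2+(p-1)\beta^2V/n .
\]
Since $v_{\omega,k}=(1-\langle X_k\rangle_\omega^2)\,b_{\omega,k}$, Minkowski's inequality yields $V\le1+(p-1)\beta^2V$. Hence $V\le C$. The second claim follows because $n^{1-p/2}\le\|\theta\|_p^p$.
\end{proof}

Let $\varphi_\omega(t)=\langle e^{\mathrm it(W-\langle W\rangle_\omega)}\rangle_\omega$, and let $\varphi$ be this function for the empty pinning. For $0\le j<n$, define
\[
r_j(t)^2=\max_\omega\sum_{k\in I(\omega)}\E\Big[|b_{\omega,k}|^p\max_\pm|\varphi_{\omega^{k\pm}}(t)|^2\Big],
\]
where the maximum is over pinnings of exactly $j$ spins.

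\begin{lemma}\label{lem:SK2}
There is $\lambda<1$, depending only on $\beta$, such that
\[
\big\||\nabla\varphi(t)|\big\|_{L^2}\le C|t|^{p/2}\sum_{j=0}^{n-1}\lambda^jr_j(t).
\]
\end{lemma}

\begin{proof}
Fix $\omega$ and $k\in I(\omega)$. Write $m=\langle X_k\rangle_\omega$, $x=tb_{\omega,k}$, $\bar\varphi=\frac12(\varphi_{\omega^{k+}}+\varphi_{\omega^{k-}})$ and $\Delta=\Delta_k\varphi_\omega$. Conditioning on $X_k$ gives
\[
\varphi_\omega=e^{-\mathrm imx}\big[\bar\varphi\,(\cos x+\mathrm im\sin x)+\Delta\,(\mathrm i\sin x+m\cos x)\big].
\]
On the right, only $m$ depends on the field at site $k$, and its derivative is $1-m^2$. Hence
\[
(\nabla\varphi_\omega)_k=(1-m^2)e^{-\mathrm imx}\big[\bar\varphi\,(\mathrm i\sin x-\mathrm ix\cos x+mx\sin x)+\Delta\,(\cos x+x\sin x-\mathrm imx\cos x)\big].
\]
Inside the bracket, the coefficient of $\bar\varphi$ has modulus at most $C\min(x^2,|x|)\le C|x|^{p/2}$. The coefficient of $\Delta$ has modulus at most $1+2|x|\le1+\eta+C_\eta|x|^{p/2}$, for any $\eta>0$. Choose $\eta$ with $\lambda:=(1+\eta)\beta<1$. Then
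\[
|(\nabla\varphi_\omega)_k|\le(1+\eta)|\Delta_k\varphi_\omega|+C|tb_{\omega,k}|^{p/2}\max_\pm|\varphi_{\omega^{k\pm}}| .
\]
Let $g_j$ be the maximum of $\||\nabla\varphi_\omega|\|_{L^2}$ over pinnings of $j$ spins. Minkowski's inequality and \eqref{eq:cavity} with $q=2$ give $g_j\le\lambda g_{j+1}+C|t|^{p/2}r_j$. Since $g_n=0$, the lemma follows by iteration.
\end{proof}

Direct differentiation shows that $\theta^\top\nabla\varphi(t)=-\mathrm i\,\big(\varphi'(t)+\sigma_n^2t\varphi(t)\big)$. Solving this equation gives, for $t\ge0$,
\begin{equation}\label{eq:ode}
\big|\varphi(t)-e^{-\sigma_n^2t^2/2}\big|\le\int_0^te^{-\sigma_n^2(t^2-s^2)/2}\,|\nabla\varphi(s)|\,ds .
\end{equation}
Negative $t$ are handled by complex conjugation.

\subsection{Proof of part (a)}

By Lemma~\ref{lem:SK1}, $r_j^2\le C\|\theta\|_\infty^{p-2}$. So Lemma~\ref{lem:SK2} and \eqref{eq:ode} give, for every $t_0>0$,
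\[
\E\int_{-t_0}^{t_0}\big|\varphi(t)-e^{-\sigma_n^2t^2/2}\big|\,dt\to0 .
\]
Moreover, $\sigma_n^2=\theta^\top v_0\le|v_0|$ is tight by Lemma~\ref{lem:SK1}, where $v_0$ corresponds to the empty pinning.

It remains to note a deterministic fact. Consider centered laws with bounded variances $\sigma_n^2$ for which these integrals tend to zero for every $t_0$. Their characteristic functions are equicontinuous. Along any subsequence with $\sigma_n\to\sigma$, the laws therefore converge weakly to $N(0,\sigma^2)$. Their second moments converge as well, so the convergence holds in $\cW_2$. By compactness, for each $\eta>0$ and each bound on the variance, a sufficiently small integral over a sufficiently long interval forces the $\cW_2$ distance below $\eta$. Part (a) follows. \qed

\subsection{Proof of part (b)}

We may assume $n\ge6$. Let $\Omega_0=\{\|J\|_\op\le3\}$. Standard Gaussian matrix bounds give $P(\Omega_0^c)\le Ce^{-cn}$. On $\Omega_0$ we have $0\preceq J+3I\preceq6I$, so $\sigma_n^2\ge c$ by \eqref{eq:varlow}.

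Work on $\Omega_0$, and let $\omega$ pin at most $2n/3$ spins. The field on the free spins has $\ell^1$ norm at most $(c_h+3)n$. Apply the localization \eqref{eq:sde} to the free spins, with $a=6$. By \eqref{eq:Dlow}, $\sum_iD_i\ge cn$ outside an event of probability $e^{-cn}$ for the auxiliary Brownian motion. Given $\cF_1$, the spins are independent, and the factor of spin $i$ in the characteristic function has modulus $(1-D_i\sin^2(t/\sqrt n))^{1/2}$. Hence
\[
|\varphi_\omega(t)|\le2e^{-ct^2},\qquad|t|\le\sqrt n .
\]

We have $\|\theta\|_p^p=n^{-2\kappa}$, and $|b_{\omega,k}|\le\sqrt n$ always. So for $j\le n/2$ and $|t|\le\sqrt n$, Lemma~\ref{lem:SK1} gives
\[
r_j(t)^2\le Cn^{-2\kappa}e^{-ct^2}+n^{1+p/2}P(\Omega_0^c)\le Cn^{-2\kappa}e^{-c't^2}.
\]
For $j>n/2$, we use $r_j\le Cn^{-\kappa}$ and $\lambda^j\le\lambda^{j/2}e^{-ct^2}$. Lemma~\ref{lem:SK2} then yields
\[
\big\||\nabla\varphi(t)|\big\|_{L^2}\le Cn^{-\kappa}|t|^{p/2}e^{-ct^2}.
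\]
Combining this with \eqref{eq:ode} and the lower bound on $\sigma_n^2$, we get
\[
\E\Big[1_{\Omega_0}\big|\varphi(t)-e^{-\sigma_n^2t^2/2}\big|\Big]\le Cn^{-\kappa}|t|^{1+p/2}e^{-ct^2},\qquad|t|\le\sqrt n .
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Fel} states that
\[
\dK\le\frac1\pi\int_{-\sqrt n}^{\sqrt n}\frac{|\varphi(t)-e^{-\sigma_n^2t^2/2}|}{|t|}\,dt+\frac C{\sigma_n\sqrt n}.
\]
Taking expectations on $\Omega_0$, we obtain $\E\,\dK\le Cn^{-\kappa}+Cn^{-1/2}+P(\Omega_0^c)\le Cn^{-\kappa}$. \qed

\end{document}
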